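\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\centerline{{\bf A short proof of the superposition principle}}

\vskip .1cm
\centerline{{\bf for Fokker--Planck--Kolmogorov equations}}

\vskip .6cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract} We give a short self-contained proof of the superposition principle
in the form due to Bogachev, R\"ockner and Shaposhnikov: a probability solution to the
Fokker--Planck--Kolmogorov equation consists of the one-dimensional distributions of a
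solution to the martingale problem, provided that
$(\|A\|+|\langle b,x\rangle|)/(1+|x|)^2$ is integrable against it.
The equation is never regularized, and neither a uniqueness theorem nor an earlier version
of the principle is used. Instead, the Hahn--Banach theorem splits the given solution
into nonnegative solutions that start in small cubes. Repeated splitting produces random
polygons, and optional stopping shows that their laws are tight.

\vskip .1in

Keywords: superposition principle, Fokker--Planck--Kolmogorov equation, martingale problem,
Hahn--Banach theorem

\vskip .1in

AMS MSC 2020: 60J60; 35Q84

\section{Introduction}

This note is concerned with the Cauchy problem
\begin{equation}\label{fpk}
\partial_t\mu_t=L^{*}\mu_t,\quad \mu_0=\nu,
\qquad\text{where}\quad
Lf=a^{ij}\partial_{x_i}\partial_{x_j}f+b^i\partial_{x_i}f
\end{equation}
and repeated indices are summed. The coefficients $A=(a^{ij})$ and $b=(b^i)$ are Borel
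functions on $[0,T]\times\R^d$, and the matrices $A(t,x)$ are symmetric and nonnegative definite.
We write $\sigma(f)$ for the integral of $f$ against a measure~$\sigma$. If the integrand
depends on time, $\sigma_t(h)$ stands for the integral of $h(t,\cdot)$ against~$\sigma_t$.

A \emph{probability solution} to (\ref{fpk}) is a weakly continuous curve
$\{\mu_t\}_{t\in[0,T]}$ of Borel probability measures on $\R^d$ such that $A$ and $b$ are
integrable against $\mu=\mu_t\,dt$ over $[0,T]\times U$ for each ball~$U$, and
$$
\mu_t(f)=\nu(f)+\int_0^t\mu_r(Lf)\,dr,\qquad t\in[0,T],\quad f\in C_0^\infty(\R^d).
$$
The norm of $L^1(\mu)$ is denoted by $\|\cdot\|_1$. In particular, $\|Lf\|_1<\infty$ for
every $f\in C_0^\infty(\R^d)$. The indicator of a set $Q$ is $I_Q$, and $U(z,\rho)$ is the
closed ball with center $z$ and radius~$\rho$.

The superposition principle asks for a Borel probability measure $P_\nu$ on the space
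$\Omega_d=C([0,T],\R^d)$, equipped with the uniform norm, with three properties:

\, (i) \, $\omega(0)$ has distribution $\nu$ under $P_\nu$;

\, (ii) \, for each $f\in C_0^\infty(\R^d)$ the process
$$
f(\omega(t))-f(\omega(0))-\int_0^tLf(r,\omega(r))\,dr
$$
is a $P_\nu$-martingale for the filtration $\mathcal{F}_t=\sigma(\omega(r),\,r\le t)$;

\, (iii) \, $\omega(t)$ has distribution $\mu_t$ under $P_\nu$ for each $t\in[0,T]$.

Such a measure was constructed by Ambrosio \cite{A} for $A=0$, by Figalli \cite{F} for bounded
coefficients, and by Trevisan \cite{T} for $\|A\|+|b|\in L^1(\mu)$. Bogachev, R\"ockner and
Shaposhnikov \cite[Theorem~1.1]{BRS} weakened the last assumption to
\begin{equation}\label{main-cond}
\int_0^T\int_{\R^d}\frac{\|A(t,x)\|+|\langle b(t,x),x\rangle|}{(1+|x|)^2}\,\mu_t(dx)\,dt<\infty .
\end{equation}
Later work treats nonlocal operators under pointwise growth bounds \cite{RXZ},
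domains and Lyapunov conditions \cite{KrSh}, and potential terms \cite{BKRRS}.
In \cite{BCR} the principle is an input for the construction of strong Markov processes.

The proofs in \cite{F}, \cite{T}, \cite{BRS} and \cite{RXZ} share one scheme.
The equation is regularized, the regularized martingale problem is solved, and a uniqueness
theorem identifies its marginals with the regularized solution. Then the regularization is removed.
Under (\ref{main-cond}) this is laborious. The proof in \cite{BRS} needs a Lyapunov estimate for
the smoothed drift, a uniqueness theorem from \cite{MSh}, Trevisan's theorem and his compactness
estimate, and four successive passages to the limit. Our purpose is to prove the theorem of
\cite{BRS} without any of these.

\begin{theorem}\label{tmain}
Let $\{\mu_t\}$ be a probability solution to {\rm(\ref{fpk})} satisfying {\rm(\ref{main-cond})}.
Then some Borel probability measure $P_\nu$ on $\Omega_d$ has properties {\rm(i)}, {\rm(ii)}
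and~{\rm(iii)}. The same is true if {\rm(\ref{main-cond})} is replaced by the existence of functions
$\chi_j\in C_0^\infty(\R^d)$ with
\begin{equation}\label{cut}
0\le\chi_j\le1,\qquad \chi_j\to1\ \text{pointwise},\qquad \|L\chi_j\|_1\to0 .
\end{equation}
\end{theorem}

The second assertion contains the first (Lemma~\ref{lem-cut}). It also gives the following
statement, which covers \cite[Corollary~1.2]{BRS} with no moment assumption on~$\nu$.
We include it as a by-product and refer to \cite{KrSh} for earlier results of Lyapunov type.

\begin{corollary}\label{cor}
A probability solution admits a measure $P_\nu$ with properties {\rm(i)}--{\rm(iii)} if there is
$V\in C^\infty(\R^d)$ with $V\ge1$, $V(x)\to\infty$ as $|x|\to\infty$, and $(LV)^+/V\in L^1(\mu)$.
This is the case if $\|A(t,x)\|$ and $\langle b(t,x),x\rangle$ are bounded from above by
$C+C|x|^2\log(1+|x|^2)$.
\end{corollary}

The proof rests on one observation (Lemma~\ref{lem-split}): if the initial measure of a solution
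is cut into pieces, then the solution is a sum of nonnegative solutions starting from these pieces.
This is a well-known \emph{consequence} of the superposition principle, obtained by conditioning
on the initial point (see \cite[Section~2.1]{T} and \cite[Theorem~2.5]{BCR}). We prove it directly
and deduce the principle from it. We have not found this route in the literature, but its
ingredients have clear antecedents. The closest is Echeverr\'ia's theorem \cite{E},
\cite[Theorem~4.9.17]{EK}, with its extensions to forward equations \cite{BK}, \cite{KS}.
There too an approximating chain comes from a convexity inequality and the Hahn--Banach theorem,
a mechanism that also underlies Strassen's theorem~\cite{S}. Here the Hahn--Banach theorem is
applied in $L^1$ of the solution itself, so the regularity of the coefficients plays no role.
Inequality (\ref{kato}) below is the Kato-type inequality behind the $L^1$-dissipativity of
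diffusion operators (see~\cite{St}). Our equicontinuity estimate is in the spirit of the
Dynkin--Kinney criterion for continuity of paths. The final approximation of $Lf$ in $L^1(\mu)$
is the device used in \cite{T} and~\cite{BRS}.

Besides basic measure theory, we use only the Hahn--Banach theorem, optional stopping for
martingales with finitely many times, and the following standard form of the theorems of Prokhorov
and Arzel\`a--Ascoli \cite[Theorems~5.1 and~7.3]{B}. Put
$\osc_\delta\omega=\sup_{|t-s|\le\delta}|\omega(t)-\omega(s)|$. If $X^n$ are random elements
of $\Omega_d$, the laws of $X^n(0)$ are tight, and
\begin{equation}\label{tight}
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \PP(\osc_\delta X^n>\varepsilon)=0
\qquad\text{for every }\varepsilon>0,
\end{equation}
then the laws of $X^n$ have a weakly convergent subsequence.

\section{Auxiliary results}

Condition (\ref{main-cond}) enters only through the next lemma.

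\begin{lemma}\label{lem-cut}
Condition {\rm(\ref{main-cond})} implies {\rm(\ref{cut})}.
\end{lemma}
\begin{proof}
Take a smooth $\zeta\colon\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[4,\infty)$,
and put $\chi_j(x)=\zeta(|x|^2/j^2)$. Then
$$
L\chi_j=\frac{2}{j^2}\,\zeta'\Bigl(\frac{|x|^2}{j^2}\Bigr)\bigl({\rm trace}\,A+\langle b,x\rangle\bigr)
+\frac{4}{j^4}\,\zeta''\Bigl(\frac{|x|^2}{j^2}\Bigr)\langle Ax,x\rangle .
$$
This vanishes unless $j\le|x|\le2j$. In that region it is bounded in absolute value by the
integrand in (\ref{main-cond}) times a constant independent of~$j$. Hence $\|L\chi_j\|_1\to0$.
\end{proof}

From now on we fix a probability solution satisfying (\ref{cut}). By a \emph{part} of $\mu$ on
$[s,T]$ we mean a family of Borel measures $\{\sigma_t\}_{t\in[s,T]}$, measurable in~$t$, such that
$0\le\sigma_t\le\mu_t$ and
\begin{equation}\label{part}
\sigma_t(f)=\sigma_s(f)+\int_s^t\sigma_r(Lf)\,dr,\qquad t\in[s,T],\quad f\in C_0^\infty(\R^d).
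\end{equation}
Since $|\sigma_t(\chi_j)-\sigma_s(\chi_j)|\le\|L\chi_j\|_1\to0$, the mass $\sigma_t(\R^d)$
of a part does not depend on~$t$.

\begin{lemma}\label{lem-split}
Let $\{\sigma_t\}$ be a part of $\mu$ on $[s,T]$ and let $Q_1,Q_2,\dots$ be a Borel partition
of~$\R^d$. Then there are parts $\{\sigma^i_t\}$ on $[s,T]$ such that
$$
\sigma^i_s=I_{Q_i}\cdot\sigma_s,\qquad \sum_i\sigma^i_t=\sigma_t\quad\text{for all }t\in[s,T].
$$
\end{lemma}
\begin{proof}
It is enough to find, for a single Borel set $Q$, a part $\sigma'_t\le\sigma_t$ with
$\sigma'_s=I_Q\cdot\sigma_s$. Indeed, $\{\sigma_t-\sigma'_t\}$ is then again a part, so we can remove
$\sigma^1,\sigma^2,\dots$ one after another. This gives $\sum_i\sigma^i_t\le\sigma_t$, and equality holds
because both sides have mass $\sigma_s(\R^d)$. We may also assume that $s<T$.

Let $\sigma=\sigma_t\,dt$ on $[s,T]\times\R^d$, let $D=\partial_t+L$, and let
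$\varphi\in C_0^\infty((-\infty,T)\times\R^d)$. Apply (\ref{part}) to $f=\partial_t\varphi(t,\cdot)$ and
integrate over $t\in[s,T]$. Since $\int_r^T\partial_t\varphi(t,\cdot)\,dt=-\varphi(r,\cdot)$,
Fubini's theorem gives
\begin{equation}\label{weak}
\sigma_s(\varphi)=-\int D\varphi\,d\sigma .
\end{equation}
The functions $\Phi(y)=\varepsilon\log\bigl((1+e^{y/\varepsilon})/2\bigr)$ are smooth and convex,
satisfy $\Phi(0)=0$ and $0\le\Phi'\le1$, and tend uniformly to $y^+=\max\{y,0\}$ as $\varepsilon\to0$.
As $A\ge0$,
$$
-D\Phi(\varphi)=-\Phi'(\varphi)D\varphi-\Phi''(\varphi)\langle A\nabla\varphi,\nabla\varphi\rangle
\le(-D\varphi)^+ .
$$
Using (\ref{weak}) for $\Phi(\varphi)$ and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{kato}
\sigma_s(I_Q\varphi)\le\sigma_s(\varphi^+)\le\int(-D\varphi)^+\,d\sigma .
\end{equation}

By (\ref{kato}) for $\pm\varphi$, the rule $-D\varphi\mapsto\sigma_s(I_Q\varphi)$ is a well-defined
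linear functional on a subspace of $L^1(\sigma)$. It is dominated by the sublinear functional
$h\mapsto\int h^+\,d\sigma$. The Hahn--Banach theorem extends it to a linear functional $\Lambda$ on
$L^1(\sigma)$ with the same bound. Thus $0\le\Lambda(h)\le\int h\,d\sigma$ for $h\ge0$, so $\Lambda$ is
integration against $u\cdot\sigma$ for a Borel function $0\le u\le1$. In other words,
\begin{equation}\label{u}
\sigma_s(I_Q\varphi)=-\int u\,D\varphi\,d\sigma\qquad\text{for all }\varphi .
\end{equation}

It remains to choose a version of $u(t,\cdot)\cdot\sigma_t$ for every~$t$.
For $f\in C_0^\infty(\R^d)$ put
$$
\sigma'_t(f):=\sigma_s(I_Qf)+\int_s^t\sigma_r(u\,Lf)\,dr .
$$
Taking $\varphi=\eta(t)f(x)$ in (\ref{u}) and integrating by parts, we get
$\int_s^T\eta'(t)[\sigma'_t(f)-\sigma_t(uf)]\,dt=0$. On $(s,T)$ the derivative $\eta'$ can be any
function from $C_0^\infty(s,T)$, so $\sigma'_t(f)=\sigma_t(uf)$ for almost all~$t$. If $f\ge0$, then
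$0\le\sigma'_t(f)\le\sigma_t(f)$ for almost all~$t$, hence for all $t$ by continuity. Therefore each
functional $\sigma'_t$ is a measure with $0\le\sigma'_t\le\sigma_t$, and $\sigma'_t\,dt=u\cdot\sigma$.
The definition of $\sigma'_t$ now says that it satisfies (\ref{part}) and starts from $I_Q\cdot\sigma_s$.
\end{proof}

We now split repeatedly and follow one piece, chosen at random according to its mass.
Fix $n\in\mathbb{N}$ and call $t_k=k2^{-n}T$, $0\le k\le2^n$, the \emph{grid points}.

\begin{proposition}\label{pr-tree}
On some probability space with a filtration $\{\mathcal{G}_t\}_{t\in[0,T]}$ there are adapted random
probability measures $\pi_t$ on $\R^d$ and a continuous random path $X$, affine between consecutive
grid points, such that

{\rm(a)} $\E\pi_t=\mu_t$ for all $t\in[0,T]$;

{\rm(b)} for each $f\in C_0^\infty(\R^d)$ the process $\pi_t(f)-\int_0^t\pi_r(Lf)\,dr$ is a
$\mathcal{G}_t$-martingale, constant on every interval $[t_k,t_{k+1})$;

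{\rm(c)} $X(t_k)$ is $\mathcal{G}_{t_k}$-measurable, and $\pi_{t_k}$ is concentrated on
$U(X(t_k),2^{-n})$.
\end{proposition}
\begin{proof}
Partition $\R^d$ into countably many cubes of diameter $2^{-n}$. By Lemma~\ref{lem-split}, split $\mu$
along these cubes at time~$t_0$, split each resulting part at time $t_1$, and so on up to time~$T$.
This attaches to every word $w=(Q_0,\dots,Q_k)$ of cubes, $k\le 2^n$, a part $\{\mu^w_t\}$ on $[t_k,T]$.
The measure $\mu^w_{t_k}$ is concentrated on $Q_k$, and
\begin{equation}\label{sum}
\sum_Q\mu_t^{(Q)}=\mu_t,\qquad\quad \sum_Q\mu_t^{(w,Q)}=\mu_t^w\quad\text{for }t\ge t_{k+1}.
\end{equation}
Let $m(w)$ be the mass of $\mu^w$. Choose a word $(Q_0,\dots,Q_{2^n})$ at random, with probability equal
to its mass, discarding words of mass zero. By (\ref{sum}), the event $[w]$ that the chosen word
begins with $w$ has probability $m(w)$. If $t_k$ is the last grid point in $[0,t]$, put
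$$
w_t=(Q_0,\dots,Q_k),\qquad \mathcal{G}_t=\sigma(w_t),\qquad \pi_t=\mu_t^{w_t}/m(w_t).
$$
Let $X(t_k)$ be the center of $Q_k$. Then (c) holds. Summing (\ref{sum}) over the continuations of a word
$w=(Q_0,\dots,Q_k)$, we find that
$$
\E\bigl[I_{[w]}\,\pi_t\bigr]=\mu^w_t\qquad\text{for all }t\ge t_k .
$$
For $k=0$, summation over $w$ gives (a), and hence the process in (b) is integrable.
If $s\le t$ and $[w]$ is an atom of $\mathcal{G}_s$, then
$$
\E\Bigl[I_{[w]}\Bigl(\pi_t(f)-\pi_s(f)-\int_s^t\pi_r(Lf)\,dr\Bigr)\Bigr]
=\mu^w_t(f)-\mu^w_s(f)-\int_s^t\mu^w_r(Lf)\,dr=0,
$$
which is the martingale property. Finally, on $[t_k,t_{k+1})$ the curve $\pi_t$ is a constant multiple of
one part, so it satisfies the equation there. This completes the proof of~(b).
\end{proof}

The following exit estimate will control both the size and the oscillation of~$X$.

\begin{lemma}\label{lem-exit}
Let $s<t$ be grid points, let $C\in\mathcal{G}_s$, and let $g\in C_0^\infty(\R^d)$ take values in $[0,1]$
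and vanish outside $U(z,\rho)$. Then
$$
\PP\Bigl(C\cap\Bigl\{\sup_{[s,t]}|X-z|>\rho+2^{-n}\Bigr\}\Bigr)
\le\E\Bigl[I_C\Bigl(1-\pi_s(g)+\int_s^t\pi_r(|Lg|)\,dr\Bigr)\Bigr].
$$
\end{lemma}
\begin{proof}
Let $\tau$ be the first grid point in $[s,t]$ at which $|X-z|>\rho+2^{-n}$, and $\tau=t$ if there is none.
Balls are convex, so on the event in question such a grid point exists, and $\pi_\tau(g)=0$ by~(c).
The probability is therefore at most $\E[I_C(1-\pi_\tau(g))]$. By (b) and optional stopping this equals
$\E\bigl[I_C\bigl(1-\pi_s(g)-\int_s^\tau\pi_r(Lg)\,dr\bigr)\bigr]$.
\end{proof}

\section{Proof of the main result}

Let $\pi^n$ and $X^n$ be given by Proposition~\ref{pr-tree}. We show that the laws of $X^n$ are tight
and that any limit point is the required measure. Since $\E\pi^n_t=\mu_t$ exactly, all estimates involve
only fixed functions from $L^1(\mu)$.

\begin{proof}[Proof of Theorem \ref{tmain}]
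By Lemma~\ref{lem-cut} we may assume (\ref{cut}).

\vskip .1in
{\bf I. The paths stay in a large ball.}

Let $\chi_j$ vanish outside $U(0,R_j)$. Lemma~\ref{lem-exit} on $[0,T]$, with $g=\chi_j$ and $C$ the
whole space, together with (a) gives
\begin{equation}\label{ball}
\sup_n\PP\Bigl(\sup_{[0,T]}|X^n|>R_j+1\Bigr)\le\nu(1-\chi_j)+\|L\chi_j\|_1\longrightarrow0
\qquad\text{as }j\to\infty .
\end{equation}

\vskip .1in
{\bf II. Equicontinuity.}

Fix $\varepsilon>0$ and $z\in\R^d$. Choose $g_0,g\in C_0^\infty(\R^d)$ with values in $[0,1]$ such that
$g_0=1$ on $U(z,2\varepsilon)$, $g=1$ in a neighborhood of the support of $g_0$, and $g=0$ outside
$U(z,3\varepsilon)$. Then $Lg=0$ wherever $g_0\ne0$, so for every $K>0$
\begin{equation}\label{local}
|Lg|\le K(1-g_0)+(|Lg|-K)^+ .
\end{equation}
Divide $[0,T]$ into intervals $J=[s,s+\delta]$ of length $\delta=2^{-p}T$, and let $n\ge p$ be so large
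that $2^{-n}\le\varepsilon$. Consider the events
$$
C_J=\{|X^n(s)-z|\le\varepsilon\},\qquad
H_J(z)=C_J\cap\Bigl\{\sup_J|X^n-z|>4\varepsilon\Bigr\}.
$$
On $C_J$ we have $\pi^n_s(g_0)=\pi^n_s(g)=1$ by (c). Hence, by (b) and (a), for $r\in J$
$$
\E\bigl[I_{C_J}\pi^n_r(1-g_0)\bigr]
=-\E\Bigl[I_{C_J}\int_s^r\pi^n_v(Lg_0)\,dv\Bigr]\le\int_J\mu_v(|Lg_0|)\,dv .
$$
Combining this with Lemma~\ref{lem-exit} and (\ref{local}), we obtain
$$
\PP(H_J(z))\le\int_J\E\bigl[I_{C_J}\pi^n_r(|Lg|)\bigr]\,dr
\le K\delta\int_J\mu_r(|Lg_0|)\,dr+\int_J\mu_r\bigl((|Lg|-K)^+\bigr)\,dr .
$$
Summation over $J$ yields
$$
\PP\Bigl(\bigcup_JH_J(z)\Bigr)\le K\delta\,\|Lg_0\|_1+\bigl\|(|Lg|-K)^+\bigr\|_1 .
$$
The right-hand side does not depend on~$n$. It tends to zero if we let first $\delta\to0$ and then
$K\to\infty$.

Now let $z$ run over a finite $\varepsilon$-net of $U(0,R_j+1)$. If $X^n$ stays in this ball and none of
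the events $H_J(z)$ occurs, then $X^n$ oscillates by at most $8\varepsilon$ on each~$J$, so
$\osc_\delta X^n\le16\varepsilon$. Therefore
$$
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \PP(\osc_\delta X^n>16\varepsilon)
\le\nu(1-\chi_j)+\|L\chi_j\|_1 .
$$
Letting $j\to\infty$ we get (\ref{tight}). In view of (\ref{ball}), the laws of $X^n$ converge weakly
along a subsequence to a probability measure $P_\nu$ on~$\Omega_d$.

\vskip .1in
{\bf III. Identification of the limit.}

For every $t\in[0,T]$ and $f\in C_0^\infty(\R^d)$,
\begin{equation}\label{close}
\E\bigl|\pi^n_t(f)-f(X^n(t))\bigr|\to0\qquad\text{as }n\to\infty .
\end{equation}
Indeed, let $t_k$ be the last grid point in $[0,t]$. By (a), (b) and (c), the left-hand side is at most
$$
\int_{t_k}^t\mu_r(|Lf|)\,dr+2^{-n}\sup|\nabla f|+\E\bigl|f(X^n(t_k))-f(X^n(t))\bigr| .
$$
The first term tends to zero because $Lf\in L^1(\mu)$, and the last one by (\ref{tight}).
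From (\ref{close}) and (a) we get $\int f(\omega(t))\,P_\nu(d\omega)=\mu_t(f)$, which proves (i) and (iii).
In particular,
\begin{equation}\label{iso}
\int_{\Omega_d}\int_0^T|h(r,\omega(r))|\,dr\,P_\nu(d\omega)=\|h\|_1\qquad\text{for }h\in L^1(\mu),
\end{equation}
so the process in (ii) is defined almost surely and is integrable.

To prove (ii), let $s<t$, where $s/T$ is a dyadic rational. Let $G$ be a continuous function of
$\omega|_{[0,s]}$ with $|G|\le1$. For $h\in L^1(\mu)$ put
$$
F_h(\omega)=G(\omega)\Bigl[f(\omega(t))-f(\omega(s))-\int_s^th(r,\omega(r))\,dr\Bigr].
$$
Suppose first that $h\in C_0^\infty(\R^{1+d})$, so that $F_h$ is bounded and continuous on~$\Omega_d$.
For large $n$, $s$ is a grid point and $G(X^n)$ is $\mathcal{G}_s$-measurable. By (b) and (a),
$$
\Bigl|\E\Bigl[G(X^n)\Bigl(\pi^n_t(f)-\pi^n_s(f)-\int_s^t\pi^n_r(h)\,dr\Bigr)\Bigr]\Bigr|\le\|Lf-h\|_1 .
$$
Apply (\ref{close}) to $f$ at times $s$ and $t$, and to $h(r,\cdot)$ at time~$r$. By dominated convergence
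in~$r$, the expectation above differs from $\E F_h(X^n)$ by a quantity tending to zero. Hence
$|\int F_h\,dP_\nu|\le\|Lf-h\|_1$, and then (\ref{iso}) gives
$$
\Bigl|\int_{\Omega_d}F_{Lf}\,dP_\nu\Bigr|\le2\|Lf-h\|_1 .
$$
Since $C_0^\infty(\R^{1+d})$ is dense in $L^1(\mu)$, the left-hand side is zero. By the monotone class
theorem it remains zero for all bounded $\mathcal{F}_s$-measurable~$G$. An arbitrary $s<t$ is reached by
letting dyadic times decrease to~$s$ and using dominated convergence. This proves~(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take a smooth convex function $\theta$ on $\R$ with $\theta(0)=1$, $-1\le\theta'\le0$ and $\theta=0$ on
$[2,\infty)$. Put $\chi_j=\theta(j^{-1}\log V)$. These functions belong to $C_0^\infty(\R^d)$, take values
in $[0,1]$ and tend to $1$ pointwise. Since $L\log V\le(LV)^+/V$, convexity of $\theta$ gives
$L\chi_j\ge-j^{-1}(LV)^+/V$. By the equation, $\int L\chi_j\,d\mu=\mu_T(\chi_j)-\nu(\chi_j)$. Hence
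$$
\|L\chi_j\|_1\le\mu_T(\chi_j)-\nu(\chi_j)+\frac{2}{j}\,\bigl\|(LV)^+/V\bigr\|_1\longrightarrow0,
$$
and (\ref{cut}) holds. For the last assertion take $V=1+\log(1+|x|^2)$. Then
$LV\le2({\rm trace}\,A+\langle b,x\rangle)/(1+|x|^2)$, which is at most a constant multiple of~$V$.
\end{proof}

\begin{remark}
\rm
Each assumption has a single task in the proof of the theorem. Nonnegativity of $A$ gives (\ref{kato})
and thus the splitting. Locality of $L$ gives (\ref{local}) and thus continuity of the paths.
The global condition (\ref{cut}) prevents escape to infinity, through conservation of mass and
through~(\ref{ball}). Possible nonuniqueness for (\ref{fpk}) causes no difficulty, because every measure
in the construction is made from parts of the given solution.
\end{remark}

\end{document}
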